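\documentclass[final]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\xor}{\oplus}
\newcommand{\sm}{\setminus}
\newcommand{\tail}{\mathit{tail}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Second Moment Proof that Twisted Tabulation\\ is Approximately Minwise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A random hash function has minwise bias $\eps$ if, in every set of $n$ keys,
each key gets the smallest hash value with probability $(1\pm\eps)/n$.

Twisted tabulation splits a key from $[u]$ into $c=O(1)$ characters from an
alphabet of size $\Sigma=u^{1/c}$ and spends one table lookup on each.
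Dahlgaard and Thorup [SWAT'14] proved that its bias is $O(\log^2u/\Sigma)$.
Their proof builds on Chernoff bounds and on two other high probability bounds
for tabulation hashing.

We give a short, self-contained proof of the stronger bound $O(\log u/\Sigma)$.
It uses only the mean and variance of a collision count, both of which are
immediate from the $3$-independence of simple tabulation. With a third moment
in place of the variance, the same proof gives $O(1/\Sigma)$, which is tight.
\end{abstract}

\section{Introduction}
Minwise hashing, due to Broder et al.~\cite{Bro97,BCFM00}, samples from a set
by keeping the key with the least hash value. For a fully random hash function
without collisions the sample is uniform, and two sets $A$ and $B$ have the
same sample with probability $|A\cap B|/|A\cup B|$. This is the basis of its
use in similarity estimation.

A practical hash function makes the sample only nearly uniform. We call $h$
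\emph{$\eps$-minwise}, or say that it has \emph{bias} $\eps$, if every set $S$
of $n$ keys and every key $q\notin S$ satisfy
\begin{align}
  \Pr[h(q)\le\min h(S)]&\le\frac{1+\eps}{n+1}\enspace,\label{eq:def-upper}\\
  \Pr[h(q)<\min h(S)]&\ge\frac{1-\eps}{n+1}\enspace.\label{eq:def-lower}
\end{align}

In terms of $k$-independence \cite{WC81}, a guarantee of bias $\eps$ costs
$k=\Theta(\log(1/\eps))$ \cite{Ind01,PT10}. Tabulation does better than its
independence suggests. P\v{a}tra\c{s}cu and Thorup \cite{PT12} showed that
simple tabulation with $c$ characters has bias $O(\log^2n/n^{1/c})$ on sets of
size $n$. For twisted tabulation \cite{PT13} on a universe of size
$u=\Sigma^c$, Dahlgaard and Thorup \cite{DT14} obtained $O(\log^2u/\Sigma)$ for
sets of all sizes. Theirs is the only proof of this theorem that we know of,
and their bound is the one quoted in the survey \cite{Tho17} and in the recent
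paper \cite{CHLW26}.

The proof in \cite{DT14} cuts off the hash range at $\Theta(\log u)/n$ and
invokes three high probability results: the Chernoff bounds for twisted
tabulation \cite[Theorem~1.1]{PT13}, a bound on the largest twisted group
\cite[Lemma~2.1]{PT13}, and a bound on the fullest bin under simple tabulation
\cite[Lemma~2.2]{PT12}. Its lower bound moreover treats small and large sets
separately, and needs a further argument for the group of the query key.

In this paper we prove the theorem, with bias $O(\log u/\Sigma)$, without any
of the three results, without a cutoff, and without cases on $n$. The main new
step is in the upper bound. There the inequality of arithmetic and geometric
means turns a product over all keys into an average over single keys. We then
no longer need all bins to be light simultaneously. It is enough to know the
variance of the number of keys colliding with one given key. For the lower
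bound we use an estimate that is linear in these collision counts, so their
means suffice. The proof is complete in Sections~\ref{sec:prelim}
and~\ref{sec:main}. Section~\ref{sec:tight} is a supplement showing that the
bias is in fact $\Theta(1/\Sigma)$.

We keep the outline of \cite{DT14}, which in turn follows \cite{PT12}: reveal
the last table after all the others, pick one representative per group and bin
for the upper bound, take a union bound within each group for the lower bound,
and integrate over $h(q)$. In Section~\ref{sec:main}, twisted tabulation is
viewed merely as a function of low independence shifted by an entry of a random
table. Hash functions of this shape go back to Dietzfelbinger and Meyer auf der
Heide \cite{DM90}. Chen, Huang and Li \cite{CHL26} also distribute keys into
groups with constant independence to get minwise hashing, in a different
construction aimed at short seeds.

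\section{Preliminaries}\label{sec:prelim}
A key is a vector $x=(x_0,\ldots,x_{c-1})$ of $c\ge2$ characters from an
alphabet $\Sigma$. We also write $\Sigma$ for the size of the alphabet, a power
of two, so there are $u=\Sigma^c$ keys. As in \cite{DT14}, $c$ is a constant,
and we may therefore assume $\Sigma\ge4$.

Hash values are numbers in $[0,1)$, identified (up to a null set) with infinite
bit strings, and $\xor$ is bit-wise XOR. Finite hash values are handled in
Section~\ref{sec:finite}. For $\delta\in\{1,\frac12,\frac14,\ldots\}$, the
\emph{$\delta$-bins} are the intervals $[i\delta,(i+1)\delta)\subseteq[0,1)$.
XORing with a fixed value preserves the uniform distribution and permutes the
$\delta$-bins.

\subsection{Simple Tabulation}
A simple tabulation function \cite{Zob70} has one table for each character
position, filled with independent uniform entries. Its value on a key is the
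XOR of the entries selected by the characters of the key.

It is \emph{$3$-independent}: any three distinct keys get independent uniform
values. To recall why, note that among at most three distinct keys, one has a
character in some position that the others do not have there. The corresponding
entry makes its value uniform and independent of the others. Remove this key
and repeat.

\subsection{Twisted Tabulation}
The \emph{tail} of a key $x$ is $\tail(x)=(x_1,\ldots,x_{c-1})$. Let $f=(t,g)$
be a simple tabulation function from tails to $\Sigma\times[0,1)$, and let
$T:\Sigma\to[0,1)$ be a fully random table independent of $f$. Twisted
tabulation \cite{PT13} is the function
\[
  h(x)=g(\tail(x))\xor T[a(x)]\enspace,
  \qquad\text{where}\quad a(x)=x_0\xor t(\tail(x))\enspace.
\]
We call $a(x)$ the \emph{twisted head} of $x$ and $T[a(x)]$ its \emph{shift}.

The \emph{$\delta$-cell} of $x$ is the pair consisting of $a(x)$ and the
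$\delta$-bin of $g(\tail(x))$. Cells are determined by $f$. Whatever $T$ is,
two keys with the same twisted head hash to the same $\delta$-bin if and only
if they have the same $\delta$-cell.

\begin{lemma}\label{lem:cells}
  Let $S$ be a set of $n$ keys and let $x$ be any key. The number
  $N_x(\delta)$ of keys of $S\sm\{x\}$ in the $\delta$-cell of $x$ satisfies
  \[
    \Var[N_x(\delta)]\le\E[N_x(\delta)]\le n\delta/\Sigma\enspace.
  \]
\end{lemma}
\begin{proof}
  Distinct keys with the same tail have distinct twisted heads. Hence
  $N_x(\delta)=\sum_{z\ne\tail(x)}I_z$, where $I_z\in\{0,1\}$ is the number of
  keys of $S$ with tail $z$ in the cell of $x$. The variable $I_z$ is a
  function of $f(z)\xor f(\tail(x))$, and by $3$-independence these
  differences are uniform and pairwise independent. By uniformity, each key is
  counted with probability at most $\delta/\Sigma$. By pairwise independence,
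  the variance is $\sum_z\Var[I_z]\le\sum_z\E[I_z]$.
\end{proof}

\section{Minwise bias of twisted tabulation}\label{sec:main}

\begin{theorem}\label{thm:main}
  Twisted tabulation is $O(\log u/\Sigma)$-minwise. More precisely, for sets of
  size $n$, \eqref{eq:def-upper} holds with $\eps=O(\log(n+1)/\Sigma)$ and
  \eqref{eq:def-lower} holds with $\eps=6/\Sigma$. With hash values of
  $r\ge\log_2(n\Sigma)$ bits, the same is true after adding $2/\Sigma$ to
  $\eps$.
\end{theorem}

Fix a set $S$ of $n\ge1$ keys and a key $q\notin S$. The twisted heads
partition $S$ into \emph{groups}. Once $f$ is fixed, different groups hash
independently, as they use different entries of $T$, and each single hash value
is uniform. In particular, $h(q)$ is independent of $f$. Let
$Q=\{x\in S: a(x)=a(q)\}$, so that $|Q|=N_q(1)$.

For a threshold $p\in(0,1)$, we let $\delta=\delta(p)$ be the power of two with
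$p<\delta\le2p$. Then $[0,p]$ is contained in the first $\delta$-bin.

\subsection{Upper bound}\label{sec:upper}
Let $M=\min h(S\sm Q)$, with $M=1$ if $Q=S$. Given $f$, the value $h(q)$ is
uniform and independent of $M$, so
\begin{equation}\label{eq:toM}
  \Pr[h(q)\le\min h(S)]\le\Pr[h(q)\le M]=\E[M]\enspace.
\end{equation}

Fix $f$ such that $m=|S\sm Q|\ge n/2$, fix a threshold $p$, and write
$N_x=N_x(\delta)$. If a group occupies $k$ of the $\delta$-cells, pick one of
its keys from each. These $k$ keys always hash to different $\delta$-bins, so
the events that they hash into $[0,p]$ are disjoint. The group therefore avoids
$[0,p]$ with probability at most $1-kp\le(1-p)^k$.

The number of cells occupied by $S\sm Q$ is $\sum_{x\in S\sm Q}1/(1+N_x)$,
since each of them contributes $1$ to this sum. Multiplying over the groups and
applying the inequality of arithmetic and geometric means, we get
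\begin{equation}\label{eq:amgm}
  \Pr[M>p\mid f]\le\prod_{x\in S\sm Q}(1-p)^{1/(1+N_x)}
  \le\frac1m\sum_{x\in S\sm Q}(1-p)^{m/(1+N_x)}\enspace.
\end{equation}
A term of the sum equals $(1-p)^m$ if $N_x=0$, and otherwise it is at most
\[
  W_x(p)=e^{-np/(4N_x)}\enspace.
\]
Setting $W_x(p)=0$ when $N_x=0$, we thus have
$\Pr[M>p\mid f]\le(1-p)^m+\frac2n\sum_{x\in S}W_x(p)$. Integrating over $p$
bounds $\E[M\mid f]$, and the first term contributes
\[
  \frac1{m+1}=\frac1{n+1}\left(1+\frac{|Q|}{m+1}\right)
  \le\frac{1+2|Q|/n}{n+1}\enspace.
\]
By Lemma~\ref{lem:cells}, $|Q|$ has mean and variance at most
$n/\Sigma\le n/4$. By Chebyshev's inequality, the excluded case $|Q|>n/2$ has
probability at most $16/(n\Sigma)$, and there we use $M\le1$. Averaging over
$f$ gives
\begin{equation}\label{eq:EM}
  \E[M]\le\frac{1+2/\Sigma}{n+1}+\frac{16}{n\Sigma}
  +\frac2n\sum_{x\in S}\int_0^1\E[W_x(p)]\dd p\enspace.
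\end{equation}

It remains to bound $\E[W_x(p)]$ for a single key $x$. Let $\nu=\E[N_x]$, so
that $\Var[N_x]\le\nu\le2np/\Sigma$ by Lemma~\ref{lem:cells}. If $N_x\le2\nu$,
then $W_x(p)\le e^{-\Sigma/16}$. If $N_x>2\nu$, then $1\le N_x\le2(N_x-\nu)$,
and the inequality $e^{-s}\le(1+s/2)^{-2}$ for $s\ge0$ gives
\begin{equation}\label{eq:W}
  W_x(p)\le\left(\frac{8N_x}{8N_x+np}\right)^2
  \le\frac{256\,(N_x-\nu)^2}{(1+np)^2}\enspace.
\end{equation}
Hence $\E[W_x(p)]\le e^{-\Sigma/16}+512/(\Sigma(1+np))$, and
\[
  \int_0^1\E[W_x(p)]\dd p\le e^{-\Sigma/16}+\frac{512\ln(n+1)}{n\Sigma}\enspace.
\]
Since $n\Sigma\le\Sigma^{c+1}$, we have $e^{-\Sigma/16}=O(1/(n\Sigma))$. This
is the only place where the value of $c$ matters. Now \eqref{eq:toM} and
\eqref{eq:EM} yield
\[
  \Pr[h(q)\le\min h(S)]\le\E[M]
  \le\frac1{n+1}\left(1+O\!\left(\frac{\log(n+1)}{\Sigma}\right)\right)\enspace.
\]

\subsection{Lower bound}\label{sec:lower}
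Write $y_+=\max\{y,0\}$. Fix a threshold $p$, fix $f$, and condition on
$h(q)=v$ for some $v\le p$. This fixes $T[a(q)]$ and leaves the other shifts
independent and uniform.

If $N_q(\delta)=0$, then no key of $Q$ hashes to the $\delta$-bin of $h(q)$,
which contains $[0,p]$. So $Q$ avoids $[0,p]$ with probability at least
$(1-N_q(\delta))_+$. By a union bound, any other group, of size $k$ say, avoids
$[0,p]$ with probability at least
\[
  (1-kp)_+\ge(1-p)^k\,\bigl(1-2k(k-1)p^2\bigr)_+\enspace.
\]
This is an equality for $k=1$. For $k\ge2$ it follows from
$(1-kp)_+=(1-k^2p^2)_+/(1+kp)$, because $1/(1+kp)\ge e^{-kp}\ge(1-p)^k$ and
$k^2\le2k(k-1)$.

Summed over the groups other than $Q$, the sizes $k$ give at most $n$, and the
numbers $k(k-1)$ give at most $\sum_{x\in S}N_x(1)$. We multiply the bounds and
use that $\prod_i(1-b_i)_+\ge1-\sum_ib_i$ for $b_i\ge0$:
\[
  \Pr[p<\min h(S)\mid f,\ h(q)=v]
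  \ge(1-p)^n\Bigl(1-N_q(\delta)-2p^2\sum_{x\in S}N_x(1)\Bigr)\enspace.
\]
As $f$ is independent of $h(q)$, averaging over $f$ with
Lemma~\ref{lem:cells} gives
\begin{equation}\label{eq:L}
  \Pr[p<\min h(S)\mid h(q)=v]\ge
  L(p):=(1-p)^n\left(1-\frac{2np+2n^2p^2}{\Sigma}\right)\enspace.
\end{equation}
Finally we take $v=p$ and integrate, using
$\int_0^1p^j(1-p)^n\dd p=j!\,n!/(n+j+1)!$:
\begin{align*}
  \Pr[h(q)<\min h(S)]&\ge\int_0^1L(p)\dd p\\
  &=\frac1{n+1}\left(1-\frac{2n}{(n+2)\Sigma}
      -\frac{4n^2}{(n+2)(n+3)\Sigma}\right)
  \ge\frac{1-6/\Sigma}{n+1}\enspace.
\end{align*}

\subsection{Finite precision}\label{sec:finite}
Twisted tabulation with $r$-bit values is the truncation $\tilde h$ of $h$ to
its first $r$ bits. Let $\eta=2^{-r}\le1/(n\Sigma)$. The event
$\tilde h(q)\le\min\tilde h(S)$ implies $h(q)\le M+\eta$, so its probability is
at most $\E[M]+\eta$. The event $\tilde h(q)<\min\tilde h(S)$ is implied by
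$h(q)+\eta<\min h(S)$. By \eqref{eq:L} with $v=p-\eta$, its probability is at
least $\int_\eta^1L(p)\dd p\ge\int_0^1L(p)\dd p-\eta$. In both bounds, $\eps$
grows by at most $(n+1)\eta\le2/\Sigma$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{The tight bound}\label{sec:tight}
The remaining logarithm comes from integrating $1/(1+np)$. It disappears if we
use a cube rather than a square in \eqref{eq:W}. We bound the required third
moment by counting dependent tuples of keys, which is the usual route to moment
bounds for simple tabulation \cite{PT12,DKRT15}. The matching example is built
on the familiar four keys that violate $4$-independence. These are also used in
\cite{CHLW26}, to show that simple tabulation is not $4$-minwise.

\begin{theorem}\label{thm:tight}
  Twisted tabulation with values in $[0,1)$ is $O(1/\Sigma)$-minwise, and it is
  not $\eps$-minwise for any $\eps<1/(7\Sigma)$. The upper bound also holds
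  with hash values of $r\ge\log_2(n\Sigma)$ bits.
\end{theorem}

\subsection{Upper bound}
As in Lemma~\ref{lem:cells}, write $N_x=\sum_zI_z$, and let $z_0=\tail(x)$ and
$\pi_z=\E[I_z]$. Expand $\E[(N_x-\nu)^3]$ as a sum of terms
$\E[\prod_{i=1}^3(I_{z_i}-\pi_{z_i})]$. The terms with $z_1=z_2=z_3$ sum to at
most $\nu$, and those with exactly two equal indices vanish.

Now let $z_1,z_2,z_3$ be distinct. Unless $z_3=z_0\xor z_1\xor z_2$, there is a
position in which some character occurs in exactly one of $z_0,\ldots,z_3$.
Then $f(z_0),\ldots,f(z_3)$ are independent and the term vanishes. So each
ordered pair $(z_1,z_2)$ has at most one nonzero term, which by pairwise
independence equals
$\E[I_{z_1}I_{z_2}I_{z_3}]-\pi_{z_1}\pi_{z_2}\pi_{z_3}\le\pi_{z_1}\pi_{z_2}$.
Thus $\E[(N_x-\nu)^3]\le\nu+\nu^2$, and
\[
  \E[N_x(N_x-\nu)^2]=\E[(N_x-\nu)^3]+\nu\Var[N_x]\le\nu+2\nu^2\enspace.
\]
For $N_x>2\nu$, we use $e^{-s}\le(1+s/3)^{-3}$ to replace \eqref{eq:W} by
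\[
  W_x(p)\le\left(\frac{12N_x}{12N_x+np}\right)^3
  \le\frac{4\cdot12^3\,N_x(N_x-\nu)^2}{(1+np)^3}\enspace.
\]
Since $\nu\le2np/\Sigma$, it follows that
\[
  \E[W_x(p)]\le e^{-\Sigma/16}
  +O\!\left(\frac1{\Sigma(1+np)^2}+\frac1{\Sigma^2(1+np)}\right)\enspace.
\]
This integrates to $O(1/(n\Sigma))$, because $\ln(n+1)\le c\ln\Sigma=O(\Sigma)$.
By \eqref{eq:EM}, $\E[M]\le(1+O(1/\Sigma))/(n+1)$. Sections~\ref{sec:lower}
and~\ref{sec:finite} apply unchanged.

\subsection{Lower bound}
Take three distinct tails $z_0,z_1,z_2$. Let $q$ have tail $z_0$, and let
$S=\{0,1\}\times\{z_1,z_2\}$. The term $g(z_0)$ makes $h(q)$ uniform and
independent of the hash values of $S$, so
$\Pr[h(q)\le\min h(S)]=\E[\min h(S)]$.

If $t(z_1)\xor t(z_2)\notin\{0,1\}$, the four keys of $S$ lie in different
groups, and the expected minimum is $1/5$. The other case has probability
$2/\Sigma$. In that case the hash values are $g(z_i)\xor T[\alpha]$ for $i=1,2$
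and two characters $\alpha$, so they are uniform subject to having XOR zero.

Let $\beta$ be the expected minimum of four such values. Their leading bits are
all $0$ with probability $1/8$, all $1$ with probability $1/8$, and otherwise
exactly two of them are $0$. Deleting the leading bits leaves four values with
the original joint distribution, independent of the deleted bits. Any two of
these values are independent, and so have expected minimum $1/3$. Therefore
\[
  \beta=\frac18\cdot\frac\beta2+\frac18\cdot\frac{1+\beta}2
        +\frac34\cdot\frac16\enspace,
\]
which gives $\beta=3/14$. We conclude that
\[
  \Pr[h(q)\le\min h(S)]=\frac15+\frac2\Sigma\left(\frac3{14}-\frac15\right)
  =\frac15\left(1+\frac1{7\Sigma}\right)\enspace.
\]
This completes the proof of Theorem~\ref{thm:tight}.\qed

\end{document}
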